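\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}

\title[The orthogonal group of a discriminant form]{The orthogonal group of a discriminant form,\\ by induction on the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brandhorst and Veniani gave a closed formula for the order of the orthogonal group of the discriminant group $A$ of an integral lattice, and an algorithm for computing generators. We give a short, self-contained proof for all primes and for both even and odd lattices. It consists of one Gauss sum and one block computation, which lifts isometries from $A/A[p]$ to $A$. The order of $O(L/p^nL)$ and Nikulin's surjectivity theorem, both inputs to the earlier proof, become corollaries.
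\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The results}
Let $p$ be a prime. Let $L$ be a nondegenerate $\Z_p$-lattice of rank $r$, with quadratic form $q$ and bilinear form $b(x,y)=q(x+y)-q(x)-q(y)$. Fix a Jordan decomposition
\[
(L,q)=\bigoplus_i\,(L_i,p^iq_i),
\]
that is, an orthogonal sum in which the bilinear form $b_i$ of each $q_i$ is unimodular. Let $r_i$ be the rank of $L_i$. Put $t_i=0$ if $q_i(L_i)\subseteq\Z_p$, and $t_i=1$ otherwise. Let $\bar q_i$ and $\bar b_i$ be the induced forms on $L_i/pL_i$, with values in $\Q_p/p\Z_p$ and $\F_p$ respectively. Define
\[
o_i=\begin{cases}\#O(\bar q_i)&\text{if }t_{i-1}=t_{i+1}=0,\\ 2^{-r_i}\,\#O(\bar b_i)&\text{otherwise,}\end{cases}
\qquad
s_i=\begin{cases}1&\text{if }t_{i-1}=t_{i+1}=1,\\ -1&\text{if }(t_{i-1},t_i,t_{i+1})=(0,1,1),\\ 0&\text{otherwise.}\end{cases}
\]
For odd $p$ we have $t_i=s_i=0$ and $o_i=\#O(\bar q_i)=\#O(\bar b_i)$.

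Suppose that $L$ is integral, so that $L_i=0$ for $i<0$. Its discriminant group is $L^\sharp=L^\vee/L$. We write $O(L^\sharp)$ for the isometry group of the discriminant \emph{quadratic} form if $L$ is even ($t_0=0$), and of the discriminant \emph{bilinear} form if $L$ is odd ($t_0=1$). For a lattice over $\Z$, this group is the product of its local counterparts, so it suffices to work over $\Z_p$.

The main theorem of Brandhorst and Veniani \cite[\S5]{BV} is the following formula.

\begin{theorem}\label{thm:main}
Let $L$ be integral, and put $w=\sum_{i>0}(i-1)\binom{r_i}{2}+\sum_{i<j}i\,r_ir_j$. Then
\[
\#O(L^\sharp)=p^w\,2^{-t_1}\prod_{i>0}o_i\,2^{\,t_0r_i+t_i-s_i}.
\]
\end{theorem}

They also compute generators. As in \cite{BV}, we take as known the standard generators of the finite classical orthogonal and symplectic groups.

\begin{theorem}\label{thm:gens}
Let $L$ be integral, and let $L^\sharp$ have exponent $p^e$. From the Jordan decomposition one can compute generators of $O(L^\sharp)$ by matrix arithmetic and linear algebra over $\F_p$. The number of generators and the number of arithmetic operations are polynomial in $e$ and $r$.
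\end{theorem}

Finally, let $O(L/p^nL)$ be the image of $O(L)$ in $\GL(L/p^nL)$. Its order is given in \cite[\S3]{BV}.

\begin{theorem}\label{thm:mod}
Let $L$ be any lattice and $n\ge1$. Put $\delta=0$ if $n=1$ and $\delta=1$ if $n\ge2$. Then
\[
\#O(L/p^nL)=p^{(n-1)\binom r2+\sum_{i<j}r_ir_j}\prod_{i\in\Z}o_i\,2^{\,\delta t_i-s_i}.
\]
\end{theorem}

\subsection*{Previous work}
The only proof of Theorem~\ref{thm:main} in full generality that I know is the one in \cite{BV}. It has four stages.
\begin{enumerate}
\item The orders of the groups of $2$-elementary forms are tabulated using the classification of these forms. An index formula is read off from the tables.
\item Theorem~\ref{thm:mod} is proved using Kneser's lifting and cancellation theorems, an eight-case count of embeddings, and an eight-case induction.
\item Nikulin's theorem \cite[Cor.~1.9.6, Thm.~1.16.4]{Nik} that $O(L)\to O(L^\sharp)$ is onto is quoted.
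\item The kernel of $O(L/p^nL)\to O(L^\sharp)$ is counted using Hensel lifting.
\end{enumerate}

Theorem~\ref{thm:mod} goes back to Watson's computation of local densities \cite{Wat}; see also Conway and Sloane \cite{CS}. Dyadic density formulas have been proved by means of smooth group schemes by Cho \cite{Cho} and, over arbitrary dyadic fields, by Cho, Lee and Lee \cite{CLL}. These works concern $O(L)$, so stages (3) and (4) would still be needed to reach $O(L^\sharp)$. Ma \cite[\S6]{Ma} computed $\#O(L^\sharp)$ for even lattices of rank two. He used a reduction of the same kind as ours, for forms without a direct summand of order $2$.

\subsection*{What is new}
The statements above are known, and the contribution of this paper is their proof. We work directly with the finite group $A=L^\sharp$ and treat quadratic and bilinear forms in the same induction. The main point, Lemma~\ref{lem:descent}, is that the image of $O(A,b)$ in $\operatorname{Aut}(A/A[p])$ is always a full orthogonal group: that of a quadratic form if $t_1=0$, and that of a bilinear form if $t_1=1$. The fibres are counted by linear algebra.

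The proof of Theorem~\ref{thm:main} is complete in Sections~\ref{sec:lemmas} and~\ref{sec:count}. It uses none of the four stages above, and it quotes nothing beyond duality for finite abelian groups. Sections~\ref{sec:gens} and~\ref{sec:mod} deduce Theorem~\ref{thm:gens}, Nikulin's theorem and Theorem~\ref{thm:mod}. The Hensel lifting algorithm of \cite{BV} is not needed, but the appendix gives a short replacement for it as well.

The Gauss sum argument in Lemma~\ref{lem:gauss} is a standard one from the classification of quadratic refinements; see \cite[Thm.~1.11.3]{Nik} and Deloup and Massuyeau \cite{DM}. The $2$-elementary case of that lemma appears in \cite[\S2]{BV}, where it is deduced from the tables.

\section{Two lemmas}\label{sec:lemmas}

Let $L$ be integral. Identify $p^{-i}L_i/L_i$ with $A_i=L_i/p^iL_i$. Then
\[
A:=L^\sharp=\bigoplus_{i\ge1}A_i,\qquad b=\bigoplus_{i\ge1}p^{-i}b_i,\qquad q=\bigoplus_{i\ge1}p^{-i}q_i,
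\]
where $b$ and $q$ now take values in $\Q_p/\Z_p=\Z[1/p]/\Z$. We use this $q$ even when $L$ is odd. Thus $O(L^\sharp)$ is $O(A,q)$ if $t_0=0$ and $O(A,b)$ if $t_0=1$. Since $2q(x)=b(x,x)$, the two groups coincide for odd $p$.

The form $b$ is nondegenerate. Hence every homomorphism $A\to\Q_p/\Z_p$ is $b(\cdot,v)$ for a unique $v\in A$, and every endomorphism preserving $b$ is bijective. We write $A[k]=\{x\in A:kx=0\}$, and we identify $\frac1p\Z/\Z$ with $\F_p$.

\subsection*{Quadratic versus bilinear isometries}
Let $p=2$ and $f\in O(A,b)$. The function $q\circ f-q$ is additive, and it is killed by $2$ because $2q(x)=b(x,x)$. So there is a unique $v_f\in A[2]$ with
\[
q\circ f=q+b(\cdot,v_f).
\]

\begin{lemma}\label{lem:gauss}
The vectors $v_f$, for $f\in O(A,b)$, are exactly the $v\in A[2]$ with $q(v)=0$. Hence
\[
[O(A,b):O(A,q)]=\#\{v\in A[2]:q(v)=0\}.
\]
\end{lemma}

\begin{proof}
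Put $\chi(s)=\exp(2\pi\sqrt{-1}\,s)$ and $\Gamma=\sum_{x\in A}\chi(q(x))$. Then $\Gamma\ne0$, because
\[
|\Gamma|^2=\sum_{x,y}\chi\bigl(q(x+y)-q(x)\bigr)=\sum_y\chi(q(y))\sum_x\chi(b(x,y))=\#A.
\]
We have $q(fx)=q(x+v_f)-q(v_f)$. Applying $\chi$ and summing over $x$ gives $\Gamma=\chi(-q(v_f))\,\Gamma$. Thus $q(v_f)=0$.

Conversely, let $2v=0$ and $q(v)=0$. Define an endomorphism $T_v$ by $T_vx=x$ if $b(x,v)=0$, and $T_vx=x+v$ if $b(x,v)=\frac12$. In both cases $q(T_vx)=q(x)+b(x,v)$. Polarizing gives $T_v\in O(A,b)$, and $v_{T_v}=v$. Finally, the index is the size of the orbit of $q$ under $O(A,b)$.
\end{proof}

\subsection*{Lowering the exponent}
Let $p$ be arbitrary again. Put
\[
E=A_1,\qquad B=\bigoplus_{i\ge2}A_i,\qquad W=B[p],\qquad V=B/pB,\qquad m=\dim V=\sum_{i\ge2}r_i.
\]
Then $A[p]=E\oplus W$, and $b$ gives a perfect pairing $W\times V\to\F_p$. Moreover $W\subseteq pB$, so $b(W,W)=0$. For $p=2$ the map $\lambda(x)=b(x,x)$ is a linear form on $E$, and it is nonzero exactly when $t_1=1$.

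Let $L'=\bigoplus_{i\ge1}(L_i,p^{i-1}q_i)$. In other words, delete $L_0$ and lower every other index by one. The lattice $L'$ is even exactly when $t_1=0$. Its discriminant group is $A'=A/A[p]=B/W$, with forms
\[
b'(\bar y,\bar z)=p\,b(y,z)\quad(y,z\in A),\qquad q'(\bar y)=p\,q(y)\quad(y\in B).
\]

\begin{lemma}\label{lem:descent}
The reduction map $O(A,b)\to O(A',b')$ has image $O(L'^\sharp)$. Its kernel has order
\[
\#O(\bar b_1)\;p^{(r_1-t_1)m}\;\kappa,\qquad\text{where }
\kappa=\begin{cases}p^{\binom m2}&\text{if $p$ is odd,}\\ 2^{\binom m2+m}&\text{if }p=2.\end{cases}
\]
\end{lemma}

\begin{proof}
Fix $\gamma\in O(A',b')$. We count its preimages.

First lift $\gamma$ to an endomorphism $g$ of $B$, by sending each generator $y$ of a cyclic decomposition of $B$ to any lift of $\gamma\bar y$. This is legitimate: if $y$ has order $p^i$, then $\gamma\bar y$ is killed by $p^{i-1}$, so its lifts are killed by $p^i$. Since $B=gB+W=gB+pB$, the map $g$ is an automorphism.

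The endomorphisms of $A=E\oplus B$ that induce $\gamma$ are exactly the maps
\begin{equation}\label{eq:f}
f=\begin{pmatrix}\alpha&\psi\\ \varphi&g+h\end{pmatrix},\qquad
\alpha\colon E\to E,\quad\psi\colon B\to E,\quad\varphi\colon E\to W,\quad h\colon B\to W.
\end{equation}
Here $\psi$ and $h$ factor through $V$. Since $b(W,W)=0$, the map $f$ preserves $b$ if and only if $\alpha\in O(E,b)=O(\bar b_1)$ and, for all $x\in E$ and $y,z\in B$,
\begin{align}
b(\varphi x,gy)&=-b(\alpha x,\psi y),\label{eq:phi}\\
b(hy,gz)+b(hz,gy)&=b(y,z)-b(gy,gz)-b(\psi y,\psi z).\label{eq:h}
\end{align}

By the perfect pairing between $W$ and $V$, equation \eqref{eq:phi} has a unique solution $\varphi$ for each pair $(\alpha,\psi)$. For the same reason, choosing $h$ is equivalent to choosing the bilinear form $\beta(y,z)=b(hy,gz)$ on $V$, which is arbitrary. The form $b(y,z)-b(gy,gz)$ is killed by $p$, because $\gamma$ preserves $b'$. So the right side of \eqref{eq:h} is a symmetric $\F_p$-valued form $S$ on $V$, and \eqref{eq:h} reads
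\[
\beta+\beta^{T}=S.
\]
For odd $p$ this equation always has $\kappa$ solutions. There are $p^{r_1m}$ choices of $\psi$, so the lemma follows in this case.

For $p=2$ the equation has $\kappa$ solutions if $S(y,y)=0$ for all $y$, and none otherwise. This condition says
\begin{equation}\label{eq:psi}
\lambda\circ\psi=d,\qquad\text{where }d(y)=b(y,y)-b(gy,gy)=q'(\bar y)-q'(\gamma\bar y).
\end{equation}
The function $d$ is linear on $V$, being the diagonal of a symmetric bilinear form over $\F_2$.

If $t_1=1$, then $\lambda\ne0$, and \eqref{eq:psi} has $2^{(r_1-1)m}$ solutions $\psi$ for every $\gamma\in O(A',b')$. If $t_1=0$, then $\lambda=0$, and \eqref{eq:psi} has $2^{r_1m}$ solutions if $\gamma\in O(A',q')$ and none otherwise. In both cases the image is $O(L'^\sharp)$ and the fibres have the stated size.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:count}

Put $m_i=\sum_{j>i}r_j$, so that $m_1=m$ and $m_0=r_1+m$. We claim that
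\begin{equation}\label{eq:rec}
\frac{\#O(L^\sharp)}{2^{t_0m_0}}=p^{\binom{m_1}2+r_1m_1}\;o_1\,2^{\,t_2-s_1}\cdot\frac{\#O(L'^\sharp)}{2^{t_1m_1}}.
\end{equation}
For odd $p$ this is Lemma~\ref{lem:descent}. For $p=2$ put $N=[O(A,b):O(L^\sharp)]$. By Lemma~\ref{lem:descent}, the claim is then equivalent to
\begin{equation}\label{eq:N}
2^{\,m-t_0m_0}\,\#O(\bar b_1)/N=o_1\,2^{\,t_2-s_1}.
\end{equation}
If $t_0=0$, Lemma~\ref{lem:gauss} says that $N$ is the number of zeros of $q$ on $E\oplus W$. On $W=\bigoplus_{i\ge2}2^{i-1}A_i$ the form $q$ is additive, and $q(2^{i-1}x)=2^{i-2}q_i(x)$ for $x\in A_i$. Hence $q|_W\colon W\to\frac12\Z/\Z$ is a linear form, nonzero exactly when $t_2=1$. There are three cases.
\begin{itemize}
\item $t_0=1$. Here $N=1$ and $s_1=t_2$. Both sides of \eqref{eq:N} equal $2^{-r_1}\#O(\bar b_1)$.
\item $t_0=t_2=0$. Here $s_1=0$. By Lemma~\ref{lem:gauss} applied to $E$,
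\[
N=2^m\,\#\{x\in E:q(x)=0\}=2^m\,[O(\bar b_1):O(\bar q_1)].
\]
Both sides of \eqref{eq:N} equal $\#O(\bar q_1)$.
\item $t_0=0$ and $t_2=1$. Here $s_1=-t_1$. For $x\in E$, the coset $x+W$ contains $2^{m-1}$ zeros of $q$ if $2q(x)=\lambda(x)$ vanishes, and none otherwise. So $N=2^{r_1-t_1}2^{m-1}$, and both sides of \eqref{eq:N} equal $2^{1+t_1-r_1}\#O(\bar b_1)$.
\end{itemize}
This proves \eqref{eq:rec}. Applying it to $L,L',L'',\dots$ until the lattice is zero gives
\[
\#O(L^\sharp)=2^{t_0m_0}\prod_{i\ge1}p^{\binom{m_i}2+r_im_i}\,o_i\,2^{\,t_{i+1}-s_i}.
\]
Since $\binom{m_i}2=\sum_{j>i}\binom{r_j}2+\sum_{i<j<k}r_jr_k$, we have
\begin{equation}\label{eq:w}
\sum_{i\ge1}\Bigl(\tbinom{m_i}2+r_im_i\Bigr)=\sum_{j\ge1}(j-1)\tbinom{r_j}2+\sum_{1\le j<k}j\,r_jr_k=w.
\end{equation}
Also $m_0=\sum_{i\ge1}r_i$ and $\sum_{i\ge1}t_{i+1}=-t_1+\sum_{i\ge1}t_i$. This is the stated formula.\qed

\section{Generators}\label{sec:gens}

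\begin{corollary}\label{cor:onto}
The map $O(L^\sharp)\to O(L'^\sharp)$ is onto, and preimages can be computed by linear algebra over $\F_p$.
\end{corollary}

\begin{proof}
Given $\gamma$, choose $g$ as above and take $\alpha=1$. Take $\psi=0$ if $p$ is odd, and solve \eqref{eq:psi} for $\psi$ if $p=2$. Then solve \eqref{eq:phi} and \eqref{eq:h} to obtain $f\in O(A,b)$. If $p=2$ and $t_0=0$, replace $f$ by $fT_v^{-1}$ with $v=v_f$. This map preserves $q$, because $q\circ f=q\circ T_v$. It still induces $\gamma$, because $T_v$ is trivial on $A/A[2]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gens}]
The group $O(L^\sharp)$ is generated by lifts of generators of $O(L'^\sharp)$ together with the kernel $K$ of the reduction map. By induction it suffices to find generators of $K$.

Write the elements of $K$ as in \eqref{eq:f}, with $g=1$. They fix $W\subseteq pB$ pointwise. It follows that $f\mapsto\alpha$ is a homomorphism on $K$, that $f\mapsto\psi$ is an additive homomorphism on $K_1=\{f\in K:\alpha=1\}$, and that $f\mapsto\beta$ is an injective additive homomorphism on $K_2=\{f\in K_1:\psi=0\}$. So $K$ is generated by preimages of generators of the three images.

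If $p$ is odd or $t_0=1$, the proof of Lemma~\ref{lem:descent} gives these images, with explicit preimages. With the convention $\lambda=0$ for odd $p$, they are
\[
O(\bar b_1),\qquad\Hom(V,\ker\lambda),\qquad\{\beta:\beta+\beta^T=0\}.
\]

Now let $p=2$ and $t_0=0$. Define $c\in V$ by $q(u)=b(u,c)$ for all $u\in W$. Consider $f\in O(A,b)$ of the form \eqref{eq:f} with $g=1$. By \eqref{eq:phi}, for $x\in E$ we have
\[
q(fx)=q(\alpha x)+b(\varphi x,c)=q(\alpha x)+b(\alpha x,\psi c).
\]
Thus $q\circ f=q$ on $E$ if and only if $\psi c=v_{\alpha^{-1}}$, the latter vector being computed in $E$. When this holds, $v_f$ lies in $E^\perp\cap A[2]=W$, so $fT_{v_f}^{-1}$ is an element of $K$ with the same $\alpha$ and $\psi$ as $f$. The pairs $(\alpha,\psi)$ that occur in $K$ are therefore exactly those with
\[
\alpha\in O(\bar b_1),\qquad\psi\in\Hom(V,\ker\lambda),\qquad\psi c=v_{\alpha^{-1}}.
\]
By Lemma~\ref{lem:gauss}, $v_{\alpha^{-1}}$ always lies in $\ker\lambda$. So the image of $K$ is $O(\bar q_1)$ if $c=0$, and $O(\bar b_1)$ if $c\neq0$. The image of $K_1$ is $\Hom(V/\langle c\rangle,\ker\lambda)$. Since $q(y+hy)=q(y)+\beta(y,y)+\beta(y,c)$, the image of $K_2$ is the space of symmetric $\beta$ with $\beta(y,y)=\beta(y,c)$ for all $y$ in a basis of $V$.

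In every case the last two images are explicit vector spaces of dimension at most $r^2$, and we take bases of them. The first image is a classical group unless $t_1=1$.

It remains to reduce the case $t_1=1$ to classical groups; compare \cite[\S2]{BV}. Write $\bar b,\bar q$ for $\bar b_1,\bar q_1$. Let $z\ne0$ be the vector with $\bar b(x,x)=\bar b(x,z)$ for all $x\in E$. Every isometry fixes $z$, and $\bar q$ is $\F_2$-valued on $z^\perp$. If $\bar b(z,z)=1$, then $O(\bar b)=\Sp(z^\perp)$ and $O(\bar q)=O(z^\perp,\bar q)$ are classical.

Otherwise choose $u$ with $\bar b(u,z)=1$, and put $P=\langle u,z\rangle^\perp$. An isometry preserves $z^\perp=P\oplus\langle z\rangle$ and the relation $u\perp P$. So the elements of $O(\bar b)$ are the maps
\[
z\mapsto z,\qquad u\mapsto u+a+\varepsilon z,\qquad x\mapsto\sigma x+\bar b(\sigma x,a)z\quad(x\in P),
\]
with arbitrary $\sigma\in\Sp(P)$, $a\in P$ and $\varepsilon\in\F_2$. Such a map preserves $\bar q$ if and only if
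\[
\bar q(a)=\varepsilon\,(1+\bar q(z))\qquad\text{and}\qquad\bar q(\sigma x)+\bar b(\sigma x,a)\,\bar q(z)=\bar q(x)\quad(x\in P).
\]
If $\bar q(z)=0$, this means that $\sigma\in O(P,\bar q)$, that $a$ is arbitrary, and that $\varepsilon=\bar q(a)$. If $\bar q(z)=1$, it means that $\sigma$ and $\varepsilon$ are arbitrary and $a=v_{\sigma^{-1}}$; the equation $\bar q(a)=0$ then holds by Lemma~\ref{lem:gauss}. As before, $\sigma$ is a homomorphism, $a$ is one on $\{\sigma=1\}$, and $\varepsilon$ is one on $\{\sigma=1,\,a=0\}$. Lifting generators of their images gives generators of $O(\bar b)$ and $O(\bar q)$.

There are $e$ levels. Each contributes polynomially many generators, and each generator is lifted at most $e$ times. This gives the polynomial bounds.
\end{proof}

\section{From the discriminant group back to the lattice}\label{sec:mod}

\begin{corollary}[Nikulin]\label{cor:nik}
For integral $L$, the map $O(L)\to O(L^\sharp)$ is onto.
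\end{corollary}

\begin{proof}
For $k\ge0$ let $L_{(k)}$ be $L$ with its form multiplied by $p^k$. Then $(L_{(k+1)})'=L_{(k)}$. The discriminant group of $L_{(k)}$ can be identified with $L^\vee/p^kL$ with the form $p^{-k}b$, and the reduction maps become the natural projections. By Corollary~\ref{cor:onto}, any $\gamma\in O(L^\sharp)$ extends to a compatible sequence of isometries of these groups. The limit is an automorphism of $\varprojlim L^\vee/p^kL=L^\vee$ that preserves $b$ modulo every $p^k$. It is therefore an isometry of $L^\vee$, hence of $L$, and it induces $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mod}]
Both sides are unchanged when $q$ is scaled by a power of $p$. So assume that $L_i=0$ for $i\le n$.

For an even lattice $M$, let $C(M)\subseteq O(M^\sharp)$ be the subgroup acting trivially on $M^\sharp/p^nM^\sharp$. The group $L^\sharp/p^nL^\sharp=L^\vee/p^nL^\vee$ is dual to $L/p^nL$, so Corollary~\ref{cor:nik} gives
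\begin{equation}\label{eq:quot}
O(L/p^nL)\cong O(L^\sharp)/C(L).
\end{equation}
For $i\ge n$ put $M^{(i)}=\bigoplus_{j>i}(L_j,p^{j-i+n}q_j)$. Then
\[
M^{(n)}=L,\qquad(M^{(i)})'=(L_{i+1},p^nq_{i+1})\oplus M^{(i+1)}.
\]

Let $M=M^{(i)}$. Since $M^\sharp[p]\subseteq p^nM^\sharp$, the group $C(M)$ is the full preimage of $C(M')$ under the surjection $O(M^\sharp)\to O(M'^\sharp)$. By \eqref{eq:rec}, the kernel of this surjection has order $p^{\binom{m_i}2}2^{(1-\delta)t_{i+1}}$. Indeed, $M$ has no constituents of index $0$ or $1$, and its constituent of index $2$ is $L_{i+1}$ if $n=1$ and zero if $n\ge2$.

By duality, an element of $C(M')$ fixes $M'^\sharp[p^n]$ pointwise. In particular it fixes the summand $L_{i+1}/p^nL_{i+1}$ pointwise and preserves its orthogonal complement. Hence $C(M')\cong C(M^{(i+1)})$, and by induction
\[
\#C(L)=\prod_{i\ge n}p^{\binom{m_i}2}\,2^{(1-\delta)t_{i+1}}.
\]
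Divide the formula of Theorem~\ref{thm:main}, in which now $t_0=t_1=0$, by this number. Each $2^{t_i}$ becomes $2^{\delta t_i}$. Since $m_i=r$ for $i<n$, equation \eqref{eq:w} shows that $w$ becomes $(n-1)\binom r2+\sum_{i<j}r_ir_j$. The factors with $i\le0$ in Theorem~\ref{thm:mod} equal $1$, so the proof is complete.
\end{proof}

By \eqref{eq:quot}, Theorem~\ref{thm:gens} also yields generators of $O(L/p^nL)$.

\appendix
\section{Hensel lifting in one step}

Nothing above depends on this appendix. It replaces the three lifting algorithms of \cite[\S4]{BV} by a single Newton iteration.

Let $G$ be a symmetric block diagonal matrix over $\Z_p$ whose $i$-th block is $p^i$ times an invertible matrix. Vectors are rows, and subscripts denote blocks. Put
\[
\Lambda=\{X:X_{ij}\equiv0\bmod p^{\max(i-j,0)}\},\qquad\mathcal M=\{X:X_{ij}\equiv0\bmod p^{\max(i,j)}\}.
\]
Then $\Lambda$ is a ring and $\mathcal M=\Lambda G=G\Lambda^T$.

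Let $F\in\Lambda\cap\GL_r(\Z_p)$, let $Z$ be symmetric, and put $H=FGF^T$ and $D=Z-H$. As in \cite{BV}, the triple $(F,G,Z)$ is \emph{$a$-approximate} if the following conditions hold.
\begin{itemize}
\item $D\in p^a\mathcal M$.
\item If $p=2$, the diagonal entries of each $D_{ii}$ vanish modulo $2^{a+i+1}$.
\item If $p=2$ and $a=1$, then $v_iD_{ii}v_i^T\equiv0\bmod2^{i+3}$ for each $i$. Here $v_i$ is a characteristic vector: $xZ_{ii}x^T\equiv xZ_{ii}v_i^T\bmod2^{i+1}$ for all $x$.
\end{itemize}

\begin{proposition}
Let $(F,G,Z)$ be $a$-approximate with $a\ge1$. For any $a'>a$ one can compute $F'\in F+p^a\Lambda$ such that $(F',G,Z)$ is $a'$-approximate.
\end{proposition}

\begin{proof}
It suffices to increase $a$ and iterate. Let $U\in p^a\mathcal M$ be the upper triangular part of $D$, with the diagonal halved, so that $D=U+U^T$. By Cayley--Hamilton, $F^{-1}\in\Lambda$, and hence $\Lambda H=\mathcal M$. So $X=UH^{-1}$ lies in $p^a\Lambda$. For $F'=(1+X)F$ we obtain
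\[
F'GF'^T-Z=U+U^T+XHX^T-D=XHX^T\in p^{2a}\mathcal M.
\]
The new triple is $2a$-approximate if $p$ is odd, and $(2a-1)$-approximate if $p=2$ and $a\ge2$.

Let $p=2$ and $a=1$. As in the count of embeddings in \cite[\S3]{BV}, we choose $U$ so that in addition $U_{ii}v_i^T\equiv0\bmod2^{i+2}$. This is automatic if $v_i\equiv0\bmod2$. Otherwise, take the upper triangular half of the form $D_{ii}$ in a basis beginning with $v_i$, and use the third condition above.

Let $2y$ be a row of $X$ in the $i$-th block row, so that $y_j\equiv0\bmod2^{\max(i-j,0)}$. We have $H\in\mathcal M$ and $H_{ii}\equiv Z_{ii}\bmod2^{i+1}$. Therefore
\[
yHy^T\equiv y_iH_{ii}y_i^T\equiv y_iH_{ii}v_i^T\equiv\sum_jy_jH_{ji}v_i^T\equiv0\pmod{2^{i+1}},
\]
where the last congruence holds because twice the sum is an entry of $U_{ii}v_i^T$. The corresponding diagonal entry $4yHy^T$ of $XHX^T$ thus vanishes modulo $2^{i+3}$, and the new triple is $2$-approximate.
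\end{proof}

\end{document}
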